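\documentclass[11pt,onecolumn]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ann}{\mathrm{a}}
\newcommand{\gen}{\mathrm{g}}
\newcommand{\eg}{\mathrm{eg}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\crs}{cr}

\begin{document}

\title{Prescribing Edge Annotations, with Applications to the Hanani--Tutte Problem on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A drawing of a graph is independently even if any two edges without a
common endpoint cross an even number of times. We show that there are bipartite
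graphs of arbitrarily large girth whose $m$ edges can be annotated with binary
vectors of length at most $(\frac12+o(1))m$, so that the annotations are the
homology coordinates of an independently even drawing on an orientable surface.
An embedding of such a graph needs a surface of Euler genus close to $m$.\\
\\
Using these annotations, we disprove the conjecture of Schaefer and
\v{S}tefankovi\v{c} that the Euler genus of a graph equals its Euler
$\ZZ_2$-genus. The two can differ by any factor smaller than $2$. The same holds
for the orientable genus, where the largest known factor was $5/4$. It follows
that the strong Hanani--Tutte theorem fails on all but finitely many
nonorientable surfaces; no such surface was known before. A second, small
annotation shows that it also fails on the triple torus. This leaves the double
torus as the only undecided orientable surface.
\end{abstract}

\section{Introduction}

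Homology over $\ZZ_2$ detects whether a graph is planar. This is the content of
the strong Hanani--Tutte theorem~\cite{hanani,tutte}: if a graph can be drawn in
the plane so that any two edges without a common endpoint cross an even number
of times, then it can be drawn with no crossings at all. Such drawings are
called \emph{independently even}. Their existence is a question of linear
algebra, so one would like to know how well they describe embeddability in other
surfaces. The theorem is known to hold on the projective
plane~\cite{pss,ckppt} and on the torus~\cite{fps}.

Schaefer and \v{S}tefankovi\v{c}~\cite{ss} conjectured that allowing
independently even drawings changes (i) neither the orientable genus of a graph
(ii) nor its Euler genus. Fulek and Kyn\v{c}l~\cite{fk-counter} refuted (i) with
a graph of genus $5$ that has an independently even drawing on the orientable
surface of genus $4$. This gives a gap of a factor $5/4$. Their argument depends
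on orientability, and they later pointed out that (ii) might still be
true~\cite{fk-rank}. They also showed that both parameters are bounded by a
function of their relaxations, assuming an unpublished result of Robertson and
Seymour~\cite{fk-minors}. To our knowledge, (ii) has remained open, as has the
Hanani--Tutte problem on the orientable surfaces of genus $2$ and $3$ and on
every nonorientable surface other than the projective plane. In this paper we
refute (ii) and decide all but finitely many of these surfaces.

\paragraph{Annotation.}
Busaryev, Cabello, Chen, Dey, and Wang~\cite{bccdw} label each edge of a complex
with a short binary vector, its \emph{annotation}, so that the labels along any
cycle add up to the homology class of that cycle. They find a basis of the
boundaries, extend it to a basis of all cycles, and keep the coordinates in the
extension. We borrow their term for similar labels, built in the opposite direction. We first decide which
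chains should be trivial, obtain annotations by extending a basis, and only then
build a surface and a drawing that have these annotations. The more chains are
trivial, the smaller the surface is. In an embedding, the trivial cycles are
generated by the faces, and a graph of large girth has few faces. We show that
this restriction disappears for independently even drawings.

In outline, the construction is as follows. For a bipartite graph, it is enough
to choose a tournament on the edges at each vertex, so that the two block
diagonal matrices formed by the tournaments on the two sides agree on a large
subspace. We index the edges at a vertex by the nonzero elements $z$ of a field
of characteristic $2$. Our tournaments multiply each monomial $z^j$ by a Boolean
function of the binary digits of $j$. On a complete bipartite graph the two
matrices then have a common eigenbasis, and they agree on about half of it. On a
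covering graph of large girth there are more coordinates, and these disturb the
exponents. We choose one Boolean function that is determined by few digits and
another that tolerates changes in few digits. With this choice, almost all of a
common eigenbasis survives.

Several ingredients come from earlier work. Labels of this kind appear as
crosscap vectors in~\cite{ss}, and in higher dimensions in the work of Pat\'ak
and Tancer~\cite{pt}. The translation of the problem into minimizing the rank of
a partial matrix is due to Fulek and Kyn\v{c}l~\cite{fk-rank}, who used
tournament matrices to prove lower bounds. Our tournaments are idempotents of
duadic codes~\cite{lmp}, and their common eigenspaces are Tanner
codes~\cite{tanner}. Counting monomials by the digits of their exponents is
familiar from lifted codes~\cite{gks}. The two Boolean functions are recursive
majority and a cyclic, ``longest run'' relative of the tribes function, both
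going back to Ben-Or and Linial~\cite{bl}. The covering graphs are those of
Lazebnik and Ustimenko~\cite{lu}.

\paragraph{Applications.}
Prescribing annotations gives the following results.
\begin{enumerate}
\item For every $c<2$ there is a graph whose Euler genus is more than $c$ times
its Euler $\ZZ_2$-genus, and whose genus is more than $c$ times its
$\ZZ_2$-genus (Theorem~\ref{thm:gap}). This refutes (ii) and improves the factor
$5/4$ of~\cite{fk-counter}.
\item The strong Hanani--Tutte theorem fails on every surface of sufficiently
large Euler genus, orientable or not (Theorem~\ref{thm:all}).
\item It fails on the orientable surface of genus $3$, for a graph with $115$
vertices (Theorem~\ref{thm:triple}). The smallest genus known before was $4$.
\end{enumerate}

\paragraph{Structure of the paper.}
Section~\ref{sec:background} fixes notation and collects the known facts that we
need. Section~\ref{sec:rules} constructs the two Boolean functions, and
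Section~\ref{sec:annotating} turns them into edge annotations. The applications
are proved in Section~\ref{sec:gaps}. Section~\ref{sec:conclusions} lists what
remains open. Proofs of two standard facts are in the appendix.

\section{Background}
\label{sec:background}

\paragraph{Surfaces and drawings.}
Surfaces are closed and connected; see~\cite{mt} for the basic notions. The
\emph{Euler genus} of a surface $\Sigma$ is $2-\chi(\Sigma)$. The orientable
surface $M_g$ of genus $g$ has Euler genus $2g$. In a drawing, edges are simple
arcs that avoid the other vertices and meet each other only in common endpoints
and in finitely many transversal crossings. Two edges are \emph{independent} if
they have no common endpoint. We write $\crs_D(e,e')\in\ZZ_2$ for the parity of
the number of crossings of $e$ and $e'$ in a drawing $D$.

The \emph{genus} $\gen(G)$ of a graph $G$ is the least $g$ such that $G$ embeds
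in $M_g$. Its \emph{Euler genus} $\eg(G)$ is the least Euler genus of any surface
in which it embeds. The \emph{$\ZZ_2$-genus} $\gen_0(G)$ and the \emph{Euler
$\ZZ_2$-genus} $\eg_0(G)$ are defined in the same way, with independently even
drawings in place of embeddings. Clearly $\eg(G)\le 2\gen(G)$ and
$\eg_0(G)\le2\gen_0(G)$. We study two questions.

\begin{problem}\label{prob:euler}
Is $\eg_0(G)=\eg(G)$ for every graph $G$?
\end{problem}

\begin{problem}\label{prob:surfaces}
For which surfaces $\Sigma$ does every graph with an independently even drawing
on $\Sigma$ embed in $\Sigma$?
\end{problem}

\paragraph{Annotations.}
In a suitable basis of $H_1(M_g;\ZZ_2)\cong(\ZZ_2)^{2g}$, the intersection form is
\[
\langle a,b\rangle=\sum_{t=1}^g (a_tb_{g+t}+a_{g+t}b_t).
\]

\begin{definition}[Cancelling annotation]
Let $D$ be a drawing of $G=(V,E)$ in the plane. An \emph{annotation} of length
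$2g$ is a map $\ann\colon E\to(\ZZ_2)^{2g}$. It \emph{cancels} $D$ if
$\langle\ann(e),\ann(e')\rangle=\crs_D(e,e')$ for all independent edges $e,e'$.
\end{definition}

The next statement is a form of the rank criterion in~\cite{fk-rank}. It shows
that a cancelling annotation is also an annotation in the sense of~\cite{bccdw}.

\begin{proposition}\label{prop:realize}
If an annotation $\ann$ of length $2g$ cancels some plane drawing of $G$, then
$G$ has an independently even drawing on $M_g$ in which each cycle $z$ has
homology class $\sum_{e\in z}\ann(e)$.
\end{proposition}

\paragraph{Girth.}
We need the usual consequence of Euler's formula, and a family of graphs to
which we can apply it.

\begin{proposition}\label{prop:euler}
If $G$ has $n$ vertices, $m$ edges, minimum degree at least $2$, and girth at
least $\gamma$, then $\eg(G)\ge(1-2/\gamma)m-n$.
\end{proposition}

\begin{proposition}[Lazebnik and Ustimenko~\cite{lu}]\label{prop:lu}
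For every odd $k\ge3$ there are indices $\alpha(s),\beta(s)\in\{1,\dots,s-1\}$,
for $2\le s\le k$, with the following property. Let $q$ be a prime power, and let
$D(k,q)$ be the bipartite graph on two copies of $\FF_q^k$ in which $x$ and $y$
are adjacent when
\begin{equation}\label{eq:adjacent}
y_s-x_s=x_{\alpha(s)}\,y_{\beta(s)}\qquad\text{for } s=2,\dots,k.
\end{equation}
Then $D(k,q)$ has girth at least $k+5$.
\end{proposition}

\section{Stable Rules on Binary Strings}
\label{sec:rules}

Throughout this section and the next, $k\ge 3$ is a fixed odd integer and $h$ is
a large integer. Asymptotic notation refers to $h\to\infty$. We set
\[
r=3^h,\qquad q=2^r,\qquad \Lambda=2h+k.
\]
A \emph{string} is a vector $j\in\{0,1\}^{\ZZ_r}$, with digits $j_t$ indexed
cyclically. Its complement is $\bar\jmath$, and $|j|$ is its number of ones. We
identify a nonconstant string $j$ with the residue $\sum_t j_t2^t$ modulo $q-1$.
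This is a bijection onto the nonzero residues. Doubling a residue shifts its
string cyclically, and negating a residue complements its string.

\begin{definition}[Rule]
A \emph{rule} is a function $f$ from strings to $\ZZ_2$ that is invariant under
cyclic shifts and satisfies $f(\bar\jmath)=f(j)+1$ for all $j$.
\end{definition}

\begin{definition}[Stability]
Let $U\subseteq\ZZ_r$ and let $j$ be a nonconstant string. A
\emph{$U$-perturbation} of $j$ is a residue $j+\sum_{t\in U}\kappa_t2^t$ with
integers $0\le\kappa_t\le k$. We call $j$ \emph{$U$-stable} for a rule $f$ if
every $U$-perturbation $j'$ of $j$ is nonzero and has $f(j')=f(j)$.
\end{definition}

A perturbation can change digits outside $U$, because of carries. For most
strings, carries do not travel far. Call a string \emph{typical} if it is
nonconstant and has no $2h$ cyclically consecutive ones. The fraction of strings
that are not typical is at most $r4^{-h}+2^{-r}=o(1)$.

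\begin{proposition}\label{prop:carry}
Let $j$ be typical, and suppose that $U$ is disjoint from
$\{t-\Lambda,\dots,t\}$. Then every $U$-perturbation $j'$ of $j$ is nonzero and
has $j'_t=j_t$.
\end{proposition}
\begin{proof}
After a cyclic shift we may assume that $t=r-1$. Then
$U\subseteq\{0,\dots,r-2-\Lambda\}$, so the integer $\kappa$ that is added to $j$
satisfies
\[
0\le\kappa<k\,2^{r-1-\Lambda}<2^{r-1-2h}.
\]
Write $j=j_{r-1}2^{r-1}+\rho$ with $0\le\rho<2^{r-1}$. One of the $2h$ digits just
below position $r-1$ is zero, so $\rho\le2^{r-1}-1-2^{r-1-2h}$. Hence
$\rho+\kappa\le2^{r-1}-2$. The integer $j+\kappa$ therefore lies between $1$ and
$q-2$, and it has the same top digit as $j$.
\end{proof}

Our first rule is \emph{recursive majority}, denoted $\maj$. On a string of
length $1$ it returns the only digit. On a string $i$ of length $3^h$ it is
applied recursively to the three strings $(i_{3t})_t$, $(i_{3t+1})_t$, and
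$(i_{3t+2})_t$ of length $3^{h-1}$, and it returns the majority of the three
values.

\begin{proposition}\label{prop:maj}
The function $\maj$ is a rule. For every string $i$ there is a set
$C(i)\subseteq\ZZ_r$ of size $2^h$ such that $\maj(i')=\maj(i)$ whenever $i'$
agrees with $i$ on $C(i)$.
\end{proposition}
\begin{proof}
We use induction on $h$. A shift by one position permutes the three substrings
and shifts one of them, so it preserves $\maj$. Complementation flips all three
values and hence their majority. For $C(i)$, pick two substrings whose value is
$\maj(i)$ and take the union of their sets.
\end{proof}

Our second rule depends on a sequence $d=(d_1,\dots,d_L)$ of $L=8h$ distinct
elements of $\ZZ_r$. The \emph{window} at $t\in\ZZ_r$ is the sequence of positions
$t+d_1,\dots,t+d_L$. It reads the word $w_t(j)=j_{t+d_1}\cdots j_{t+d_L}$. Let
$\mu(j)$ be the lexicographically smallest of these $r$ words. We put $f_d(j)=1$
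if $\mu(j)<\mu(\bar\jmath)$, or if $\mu(j)=\mu(\bar\jmath)$ and
$|j|<|\bar\jmath|$. Otherwise we put $f_d(j)=0$. Both $\mu(j)$ and $|j|$ are
invariant under shifts, and $|j|\ne|\bar\jmath|$ because $r$ is odd. Thus $f_d$ is
a rule.

\begin{proposition}\label{prop:robust}
Let $N\subseteq\ZZ_r$ have at most $\delta r$ elements. Choose $d$ and $j$
independently and uniformly at random. Except with probability at most
\[
2e^{-h/64}+8h^3\big((1+\delta)^{L}-1\big)+(9/16)^h,
\]
every string $j'$ that agrees with $j$ outside $N$ has $f_d(j')=f_d(j)$.
\end{proposition}
\begin{proof}
Let $b=\lfloor\log_2(r/h^3)\rfloor$. Then $1\le b\le L$ and
$h^3/r\le2^{-b}<2h^3/r$. Call a word \emph{small} if its first $b$ digits are zero.
We consider three bad events.

The first is that no window reads a small word in $j$. A window intersects at
most $L^2$ windows, itself included, so there are at least $r/L^2$ pairwise
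disjoint ones. The event therefore has probability at most
$(1-2^{-b})^{r/L^2}\le e^{-h/64}$.

The second is that some window meeting $N$ reads a small word in some string
$j'$ that agrees with $j$ outside $N$. Fix $t$, and let $X$ be the number of
positions of the window at $t$ that lie in $N$. Given $d$, this window can be made
to read a small word with probability at most $2^{X-b}$. Any $s$ specified
positions of the window all lie in $N$ with probability at most $\delta^s$, so
$\mathbf{E}[2^X]\le(1+\delta)^L$. Since $2^X\le2(2^X-1)$ for $X\ge1$, the second
event has probability at most
\[
r\,2^{-b}\cdot2\big((1+\delta)^L-1\big)\le4h^3\big((1+\delta)^L-1\big).
\]

Suppose that neither event occurs. Then $j$ has a small word, and in every $j'$
as above the small words are read only by windows that avoid $N$. Hence
$\mu(j')=\mu(j)$. The same argument, with the same error probability, applies to
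$\bar\jmath$.

The third event is $\mu(j)=\mu(\bar\jmath)$. It requires
$w_t(j)=w_{t'}(\bar\jmath)$ for some $t\ne t'$. This imposes $L$ conditions of the
form $j_u\ne j_{u+\Delta}$, for distinct positions $u$ and $\Delta=t'-t$. As $r$
is odd, the pairs $\{u,u+\Delta\}$ are distinct edges of a disjoint union of
cycles of length at least $3$. At least $L/2$ of them form a forest, and the
corresponding conditions are independent. The third event thus has probability at
most $r^22^{-L/2}=(9/16)^h$.

Outside all these events, the two minima are different and neither changes when
$j$ is replaced by $j'$. So $f_d(j')=f_d(j)$.
\end{proof}

We can now divide the positions between the two rules.

\begin{proposition}[Stable pairs]\label{prop:stable}
There is a rule $f$ with the following property. For all but $o(q^2)$ pairs
$(i,j)$ of nonconstant strings there is a set $U\subseteq\ZZ_r$ such that $j$ is
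$U$-stable for $f$ and $i$ is $(\ZZ_r\setminus U)$-stable for $\maj$.
\end{proposition}
\begin{proof}
For a string $i$, define
\[
U(i)=C(i)+\{-\Lambda,\dots,0\},\qquad N(i)=C(i)+\{-\Lambda,\dots,\Lambda\}.
\]
Then $|N(i)|\le\delta r$ for $\delta=(2\Lambda+1)(2/3)^h$. For this $\delta$ the
bound in Proposition~\ref{prop:robust} is $o(1)$. By averaging over $i$, we can
fix $d$ so that all but $o(q^2)$ pairs $(i,j)$ have two properties: both strings
are typical, and no change of $j$ inside $N(i)$ changes $f_d(j)$. Let $f=f_d$,
take such a pair, and let $U=U(i)$.

For $t\in C(i)$, the set $\{t-\Lambda,\dots,t\}$ is contained in $U$. By
Proposition~\ref{prop:carry}, every $(\ZZ_r\setminus U)$-perturbation of $i$ is
nonzero and agrees with $i$ on $C(i)$. So it has the same value of $\maj$.

For $t\notin N(i)$, the set $\{t-\Lambda,\dots,t\}$ is disjoint from $U$. Such a
$t$ exists because $\delta<1$. By Proposition~\ref{prop:carry}, every
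$U$-perturbation of $j$ is nonzero and agrees with $j$ outside $N(i)$. So it has
the same value of $f$.
\end{proof}

\section{Annotating Edges}
\label{sec:annotating}

Let $G_{k,h}=(V,E)$ be obtained from $D(k,q)$ by deleting all vertices whose first
coordinate is zero. We write an edge as $(x,y)$, with $x$ on the first side and
$y$ on the second. Induction on $s$ in~\eqref{eq:adjacent} gives three facts.
\begin{itemize}
\item A vertex $x$ has exactly one neighbor $y$ for each value $y_1\in\FF_q^*$. On
these neighbors, each $y_s$ is a polynomial of degree at most $1$ in $y_1$.
\item The same holds with the roles of $x$ and $y$ exchanged.
\item The coordinates $(x_1,y_1,x_2,\dots,x_k)$ identify $E$ with
$(\FF_q^*)^2\times\FF_q^{k-1}$. In these coordinates $y_s=x_s+\psi_s$ for $s\ge2$,
where $\psi_s$ is a polynomial in $x_1,y_1,x_2,\dots,x_{s-1}$.
\end{itemize}
In particular, $G_{k,h}$ is a covering graph of $K_{q-1,q-1}$. It has
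$m=(q-1)^2q^{k-1}$ edges and $n=2m/(q-1)=o(m)$ vertices.

We annotate its edges in four steps. We turn rules into tournaments, assemble the
tournaments into a matrix of intersection numbers, find a large subspace on which
that matrix vanishes, and read off the annotations.

\paragraph{Step 1: Tournaments from rules.}
For a rule $f$ and $z\in\FF_q^*$, let
\[
\theta_f(z)=\sum_{j=1}^{q-2}f(j)\,z^j .
\]

\begin{proposition}\label{prop:theta}
For every rule $f$ the following hold.
\begin{itemize}
\item[\textup(a\textup)] The function $\theta_f$ takes values in $\ZZ_2$, and
$\theta_f(1)=1$.
\item[\textup(b\textup)] If $z\ne1$, then $\theta_f(z)+\theta_f(z^{-1})=1$.
\item[\textup(c\textup)] If $j$ is nonzero modulo $q-1$, then
$\sum_{z'\in\FF_q^*}\theta_f(z/z')\,(z')^j=f(j)\,z^j$.
\end{itemize}
\end{proposition}
\begin{proof}
From $f(2j)=f(j)$ we get $\theta_f(z)^2=\theta_f(z)$. The rule takes the value $1$
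on exactly $(q-2)/2$ nonconstant strings, and this number is odd. This proves~(a).
From $f(-j)=f(j)+1$ we see that the sum in (b) is $\sum_{j=1}^{q-2}z^j$, which
equals $1$ for $z\ne1$. For (c), expand $\theta_f$. The sum
$\sum_{z'}(z')^{j-j'}$ is $q-1=1$ if $j'\equiv j$, and it is $0$ otherwise.
\end{proof}

\paragraph{Step 2: The matrix of intersection numbers.}
Place the two sides of $G_{k,h}$ in general position on two parallel lines,
ordered in the same direction, and draw the edges as segments. Call this drawing
$D$. Let $f$ be the rule of Proposition~\ref{prop:stable}. We define three
$E\times E$ matrices over $\ZZ_2$. For edges $e=(x,y)$ and $e'=(x',y')$, put
\begin{align*}
T(e,e')&=[x<x']+[y<y'],\\
P(e,e')&=[x=x']\cdot\theta_f(y_1/y'_1),\\
R(e,e')&=[y=y']\cdot\theta_{\maj}(x_1/x'_1).
\end{align*}
Here a bracket is $1$ if its condition holds and $0$ otherwise. Let $A=T+P+R$.

\begin{proposition}\label{prop:matrix}
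The matrix $A$ is symmetric and has zero diagonal. For independent edges $e,e'$ we
have $A(e,e')=\crs_D(e,e')$. Moreover, $\rank A\le n+\rank(P+R)$.
\end{proposition}
\begin{proof}
For independent edges, $P$ and $R$ vanish. The entry of $T$ is $1$ exactly when
their endpoints appear in opposite orders on the two lines, that is, when they
cross. On the diagonal, $A(e,e)=0+1+1=0$ by Proposition~\ref{prop:theta}(a).

If $e\ne e'$ and $x=x'$, then $y_1\ne y'_1$. In this case
$T(e,e')+T(e',e)=1$, and $P(e,e')+P(e',e)=1$ by Proposition~\ref{prop:theta}(b),
while $R$ vanishes. So $A(e,e')=A(e',e)$. The case $y=y'$ is the same.

Finally, a row of the matrix $[x<x']$ depends only on $x$, and a row of $[y<y']$
depends only on $y$. Hence $\rank T\le n$.
\end{proof}

\paragraph{Step 3: Finding null vectors.}
Rank does not change under field extension, so we let $P$ and $R$ act on functions
$E\to\FF_q$. Call $(i,j)$ a \emph{good pair} if it has a set $U$ as in
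Proposition~\ref{prop:stable} and $\maj(i)=f(j)$. The equality holds for exactly
half of all pairs of strings, so there are at least $(\frac12-o(1))q^2$ good
pairs. Fix one set $U$ for each of them. For a good pair $(i,j)$ and any subsets
$I_2,\dots,I_k$ of $\{0,\dots,r-1\}$, define a function on $E$ by
\begin{equation}\label{eq:phi}
\Phi~=~x_1^{\,i}\,y_1^{\,j}\prod_{s=2}^k\Big(\prod_{t\in I_s\cap U}y_s^{2^t}
\prod_{t\in I_s\setminus U}x_s^{2^t}\Big).
\end{equation}

\begin{proposition}[Null vectors]\label{prop:null}
The functions~\eqref{eq:phi} are linearly independent and lie in the kernel of
$P+R$. Consequently, $\rank(P+R)\le(\frac12+o(1))m$.
\end{proposition}
\begin{proof}
Restrict $\Phi$ to the edges at a vertex $x$. There it is a constant multiple of
\[
y_1^{\,j}\prod_{t\in U}\Big(\prod_{s\,:\,t\in I_s}y_s\Big)^{2^t}.
\]
Each inner product is a polynomial of degree less than $k$ in $y_1$. In
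characteristic $2$, its $2^t$-th power is a linear combination of the monomials
$y_1^{\kappa2^t}$ with $0\le\kappa\le k$. The restriction of $\Phi$ is therefore a
linear combination of monomials $y_1^{j'}$ in which $j'$ is a $U$-perturbation of
$j$. Each such $j'$ is nonzero and has $f(j')=f(j)$.
Proposition~\ref{prop:theta}(c), applied at every $x$, gives $P\Phi=f(j)\Phi$.

In the same way, on the edges at a vertex $y$ the function $\Phi$ is a linear
combination of monomials $x_1^{i'}$ in which $i'$ is a
$(\ZZ_r\setminus U)$-perturbation of $i$. Hence $R\Phi=\maj(i)\Phi$. Since the
pair is good, $(P+R)\Phi=0$.

We turn to independence. The monomials
$x_1^iy_1^jx_2^{c_2}\cdots x_k^{c_k}$, with $i,j$ taken modulo $q-1$ and
$0\le c_s\le q-1$, form a basis of the functions on $E$. Given $\Phi$, let
$c_s=\sum_{t\in I_s}2^t$. Substitute $y_s^{2^t}=x_s^{2^t}+\psi_s^{2^t}$ for
$s\ge2$ in~\eqref{eq:phi} and expand. The term that uses no $\psi_s$ is
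$x_1^iy_1^jx_2^{c_2}\cdots x_k^{c_k}$. In any other term, let $s$ be the largest
index for which $\psi_s$ is used. The exponents of $x_{s+1},\dots,x_k$ in this
term are $c_{s+1},\dots,c_k$, and the exponent of $x_s$ is smaller than $c_s$.
Reducing the exponents of the earlier variables does not affect this. So, when
monomials are compared lexicographically by the exponents of $x_k,\dots,x_2$, the
function $\Phi$ has the unique leading monomial
$x_1^iy_1^jx_2^{c_2}\cdots x_k^{c_k}$. Different choices of $(i,j,I_2,\dots,I_k)$
give different leading monomials, which proves independence.

Each good pair gives $q^{k-1}$ functions. The kernel of $P+R$ thus has dimension
at least $(\frac12-o(1))q^{k+1}\ge(\frac12-o(1))m$.
\end{proof}

\paragraph{Step 4: Reading off annotations.}
Choose a basis $B$ of the kernel of $A$ over $\ZZ_2$, and extend it to a basis
$[B\mid H]$ of $(\ZZ_2)^E$. On the span of $H$, the bilinear form with matrix $A$
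is alternating and nondegenerate. So $H$ has an even number $2g=\rank A$ of
elements, and we can choose it so that the form becomes
$\langle\cdot,\cdot\rangle$. As in~\cite{bccdw}, the annotation $\ann(e)$ consists
of the last $2g$ coordinates of $e$ in the basis $[B\mid H]$.

\begin{theorem}\label{thm:annotate}
For every fixed odd $k\ge3$, the drawing $D$ of $G_{k,h}$ is cancelled by an
annotation of length at most $(\frac12+o(1))m$. Hence
$\gen_0(G_{k,h})\le(\frac14+o(1))m$.
\end{theorem}
\begin{proof}
The vectors of $B$ are orthogonal to everything, so
$\langle\ann(e),\ann(e')\rangle=A(e,e')$ for all edges $e,e'$. By
Proposition~\ref{prop:matrix}, the annotation cancels $D$. By
Propositions~\ref{prop:matrix} and~\ref{prop:null}, its length is at most
$n+(\frac12+o(1))m=(\frac12+o(1))m$. The last claim follows from
Proposition~\ref{prop:realize}.
\end{proof}

\section{Counterexamples on Surfaces}
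\label{sec:gaps}

\subsection{Surfaces of large genus}

The bound of Theorem~\ref{thm:annotate} has the same leading term for every $k$,
while the bound of Proposition~\ref{prop:euler} improves with the girth. Comparing
them answers Problem~\ref{prob:euler} in the negative.

\begin{theorem}\label{thm:gap}
For every $\varepsilon>0$ there is a bipartite graph $G$ with $m$ edges such that
\[
\gen_0(G)\le(\tfrac14+\varepsilon)m\qquad\text{and}\qquad
\eg(G)\ge(1-\varepsilon)m.
\]
Consequently, for every $c<2$ there is a graph $G$ with $\eg(G)>c\cdot\eg_0(G)$
and $\gen(G)>c\cdot\gen_0(G)$.
\end{theorem}
\begin{proof}
Choose an odd $k\ge3$ with $2/(k+5)<\varepsilon/2$. The graph $G=G_{k,h}$ has girth
at least $k+5$ by Proposition~\ref{prop:lu}. For large $h$ we have
$n\le\varepsilon m/2$, so Proposition~\ref{prop:euler} gives the second inequality.
Theorem~\ref{thm:annotate} gives the first.

Given $0<c<2$, take $\varepsilon$ with
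$1-\varepsilon>c\,(\frac12+2\varepsilon)$. Then
\[
2\gen(G)~\ge~\eg(G)~>~c\cdot2\gen_0(G)~\ge~c\cdot\eg_0(G). \qedhere
\]
\end{proof}

The same gap appears on every sufficiently large surface.

\begin{theorem}\label{thm:all}
For every $c<2$ there is an $\eta_0$ such that every surface $\Sigma$ of Euler
genus $\eta\ge\eta_0$ carries an independently even drawing of a graph whose Euler
genus exceeds $c\eta$. In particular, the strong Hanani--Tutte theorem holds on
only finitely many surfaces.
\end{theorem}
\begin{proof}
Take $\varepsilon$ and $G$ as in the previous proof, and let $g=\gen_0(G)$. As $G$
is not planar, $g\ge1$. Put $t=\lfloor(\eta-1)/(2g)\rfloor$. Since $\eta>2gt$, the
surface $\Sigma$ is a connected sum of $t$ copies of $M_g$ and one more surface,
whether or not it is orientable. So the disjoint union of $t$ copies of $G$ has an
independently even drawing on $\Sigma$. By Proposition~\ref{prop:euler}, this union
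has Euler genus at least $t(1-\varepsilon)m$. As $\eta\to\infty$,
\[
\frac{t(1-\varepsilon)m}{\eta}~\longrightarrow~\frac{(1-\varepsilon)m}{2g}
~\ge~\frac{1-\varepsilon}{\frac12+2\varepsilon}~>~c .
\]
The last statement is the case $c=1$.
\end{proof}

\subsection{The triple torus}

On orientable surfaces a much smaller annotation suffices. We follow the scheme of
Fulek and Kyn\v{c}l~\cite{fk-counter}, who use a planar grid to freeze rotations in
a drawing of $K_{3,4}$. We save one handle by attaching three vertices to a single
face of the grid, in a suitable order.

Start with a cylindrical grid. It consists of concentric cycles $C_1,\dots,C_8$ of
length $14$, joined by $14$ radial paths. Add three vertices $u,v,w$. For
$s=1,\dots,14$, join the $s$-th vertex of the outer cycle $C_8$ by an edge $e_s$ to
the $s$-th letter of the word
\begin{equation}\label{eq:word}
u\,v\,u\,v\,w\,u\,v\,w\,u\,v\,w\,u\,v\,w .
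\end{equation}
The resulting graph $\Gamma$ has $8\cdot14+3=115$ vertices.

\begin{proposition}\label{prop:triple-upper}
The graph $\Gamma$ has an independently even drawing on $M_3$.
\end{proposition}
\begin{proof}
Draw the grid without crossings on the sphere. Take a circle just outside $C_8$,
with marked points $1,\dots,14$ next to the vertices of $C_8$. Put $u$, $v$, and $w$
at the points $1$, $2$, and $5$. Each edge $e_s$ first runs radially to the point
$s$. If $s\notin\{1,2,5\}$, it then follows a chord of the outer disk to its other
endpoint.

Only these eleven chords take part in crossings. Two of them belong to independent
edges exactly when their letters differ, and in that case they cross if and only if
their endpoints alternate on the circle. The table lists the resulting parities,
together with an annotation. A dot marks two edges with the same letter.
\[
\begin{array}{c|c|c|cccc|ccc}
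\text{letter}&\text{edge}&\text{annotation}&e_4&e_7&e_{10}&e_{13}&e_8&e_{11}&e_{14}\\ \hline
u&e_3&100\,000&1&1&1&1&0&0&0\\
u&e_6&110\,000&0&1&1&1&1&1&1\\
u&e_9&110\,100&0&0&1&1&0&1&1\\
u&e_{12}&110\,110&0&0&0&1&0&0&1\\ \hline
v&e_4&001\,110&\cdot&\cdot&\cdot&\cdot&0&0&0\\
v&e_7&101\,101&\cdot&\cdot&\cdot&\cdot&1&1&1\\
v&e_{10}&010\,100&\cdot&\cdot&\cdot&\cdot&0&1&1\\
v&e_{13}&000\,101&\cdot&\cdot&\cdot&\cdot&0&0&1\\ \hline
w&e_8&101\,011&&&&&\cdot&\cdot&\cdot\\
w&e_{11}&010\,011&&&&&\cdot&\cdot&\cdot\\
w&e_{14}&001\,010&&&&&\cdot&\cdot&\cdot
\end{array}
\]
All other edges are annotated with the zero vector. Each of the $40$ listed parities
equals the product $\langle\cdot,\cdot\rangle$ of the two annotations. So this
annotation of length $6$ cancels the drawing, and Proposition~\ref{prop:realize}
applies.
\end{proof}

\begin{proposition}\label{prop:triple-lower}
The graph $\Gamma$ does not embed in $M_3$.
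\end{proposition}
\begin{proof}
Suppose that it does. For $i=1,\dots,4$, let $W_i$ consist of a spanning path of
$C_{2i-1}$, the cycle $C_{2i}$, and the $14$ radial edges between them. These four
subgraphs are disjoint, so they have disjoint regular neighborhoods in $M_3$. The
genera of disjoint subsurfaces of $M_3$ add up to at most $3$. Hence some $W_i$ has
a planar neighborhood.

Contract the spanning path of this $W_i$ to a vertex $o$. Then $W_i$ becomes a wheel
with a planar neighborhood, so its spokes leave $o$ in the cyclic order of the rim.
Keep only $o$, the vertices $u,v,w$, and the $14$ radial paths from $o$ outwards,
each continued by its edge $e_s$. After suppressing vertices of degree $2$, we have
a multigraph in $M_3$ with $4$ vertices and $14$ edges. For a suitable orientation
of $M_3$, the edges around $o$ lead to the letters of~\eqref{eq:word} in order.

A regular neighborhood of this multigraph has some genus $g'\le3$. By Euler's
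formula it has $12-2g'\ge6$ boundary walks. Each of the $14$ corners at $o$ lies on
exactly one of these walks, and it leads from a letter of the cyclic
word~\eqref{eq:word} to the next letter. One corner leads from $v$ to $u$. Each of
the others is a step of the cycle $u\to v\to w\to u$. The walk through the
exceptional corner thus contains at least $2$ corners, and every other walk contains
at least $3$. Six walks would need at least $17$ corners, a contradiction.
\end{proof}

\begin{theorem}\label{thm:triple}
The strong Hanani--Tutte theorem fails on $M_g$ for every $g\ge3$.
\end{theorem}
\begin{proof}
For $g=3$, combine Propositions~\ref{prop:triple-upper}
and~\ref{prop:triple-lower}. For $g\ge4$, the statement is due to Fulek and
Kyn\v{c}l~\cite{fk-counter}. It also follows by adding $g-3$ disjoint copies of
$K_5$ to $\Gamma$, since genus is additive over components~\cite{mt}.
\end{proof}

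\section{Conclusions}
\label{sec:conclusions}

We have used edge annotations to construct surfaces and drawings with a prescribed
homology. In an embedding, large girth forces almost the whole cycle space to
survive in the homology of the surface. In an independently even drawing, about
half of it can be trivial, however large the girth is. This settles
Problem~\ref{prob:euler}, and it settles Problem~\ref{prob:surfaces} for all but
finitely many surfaces.

The remaining cases of Problem~\ref{prob:surfaces} are the double torus and
finitely many nonorientable surfaces, beginning with the Klein bottle. The
threshold $\eta_0$ in Theorem~\ref{thm:all} is enormous, because our graphs have
degree $2^{3^h}-1$. The small example $\Gamma$ does not help to lower it, since the
count in Proposition~\ref{prop:triple-lower} uses the orientation of the surface.

We do not know whether the factor $2$ in Theorem~\ref{thm:gap} is the largest
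possible. It is the limit of our construction, since two rules applied to
independent strings agree exactly half of the time.

Finally, independent edges in our drawings cross evenly, but they do cross. Our
results therefore do not decide whether a graph embeds in a surface whenever it can
be drawn there with crossings only between adjacent edges~\cite{fk-counter,pt}.

\appendix
\section{Omitted proofs}

{\bf Proof of Proposition~\ref{prop:realize}.}
View the given drawing $D$ on the sphere. Remove a small disk that avoids it, and
glue in an orientable surface $S$ of genus $g$ with one boundary component. The
result is $M_g$. For each edge $e$, choose a closed curve $\gamma_e$ in $S$ of class
$\ann(e)$, and an arc from an interior point of $e$ to $\gamma_e$. We take all these
curves and arcs in general position and away from the vertices. Reroute $e$ so that
it follows one side of its arc, travels around $\gamma_e$, and returns along the
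other side.

The two strands along an arc cross every other edge an even number of times in
total. So two edges $e,e'$ now cross with parity
$\crs_D(e,e')+\langle\ann(e),\ann(e')\rangle$, which is zero if they are
independent. Remove each self-crossing of an edge by the local reconnection that
keeps the edge a single arc. This changes neither its crossings with other edges nor
any homology class over $\ZZ_2$. Every cycle of $D$ lies in a disk and is
null-homologous there, so after the rerouting a cycle $z$ has class
$\sum_{e\in z}\ann(e)$. \qed

\medskip
\noindent{\bf Proof of Proposition~\ref{prop:euler}.}
Embed $G$ in a surface $\Sigma$ and remove an open regular neighborhood of it. Each
remaining component is a compact surface with boundary, so its Euler characteristic
is positive only if it is a disk. If there are $\varphi$ disks, then
$\chi(\Sigma)\le n-m+\varphi$. Since $G$ has minimum degree at least $2$, the
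boundary walk of a disk never turns back along an edge, and so it has length at least
$\gamma$. All boundary walks together have length $2m$. Hence
$\varphi\le2m/\gamma$, and $2-\chi(\Sigma)\ge(1-2/\gamma)m-n$. \qed

\end{document}
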